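\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\St}{St}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\field}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{\bf A short proof of the splitting theorem\\ for product tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The splitting theorem of Lovitz and Petrov says that a set of product tensors
is disconnected whenever its span is small compared with the spans of its
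factors. It implies a generalization of Kruskal's theorem on the uniqueness of
tensor decompositions. The original proof rests on ear decompositions of
matroids, and the equivalent Kneser theorem for codes was proven with the
$e$-transform of additive combinatorics. We give a short proof that uses
neither tool and holds over every field: we delete one tensor, factor it
through a block diagonal matrix, and apply the rank--nullity theorem.
\end{abstract}

%-----------------------------------------------------------------------------%
\section{Introduction}\label{intro}
%-----------------------------------------------------------------------------%

Let $\V_1,\dots,\V_m$ be vector spaces over an arbitrary field $\field$, and
write $[n]=\{1,\dots,n\}$. As in~\cite{LP}, the spaces $\V_j$ are called
\textit{subsystems}, and a non-zero tensor $v_1\otimes\dots\otimes v_m$ with
$v_j\in\V_j$ is called a \textit{product tensor}. A sum of $n$ product tensors
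is a \textit{unique tensor rank decomposition} if every way of writing the same
tensor as a sum of at most $n$ product tensors uses the same multiset of
summands.

The theorems below concern a non-empty multiset of product tensors
\[
E=\{z_a : a\in[n]\},\qquad
z_a=z_{a,1}\otimes\dots\otimes z_{a,m}\in\V_1\otimes\dots\otimes\V_m.
\]
Given $S\subseteq[n]$ and $j\in[m]$, we put
\[
d_j^S=\dim\spn\{z_{a,j} : a\in S\},\qquad d_j=d_j^{[n]}.
\]

\subsection{Kruskal's theorem, and the Lovitz--Petrov generalization}

The \textit{k-rank} $k_j$ is the largest $k\leq n$ such that any $k$ of the
vectors $z_{1,j},\dots,z_{n,j}$ are linearly independent. The following
criterion is due to Kruskal~\cite{Kru} for three real subsystems.
See~\cite{SB} for more subsystems, and~\cite{Rho} for other fields.

\begin{theorem}[Kruskal's theorem]\label{kruskal}
Suppose that $n\geq2$, $m\geq3$, and $2n\leq\sum_{j=1}^m(k_j-1)+1$. Then
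$\sum_{a\in[n]}z_a$ is a unique tensor rank decomposition.
\end{theorem}

Lovitz and Petrov showed that the k-ranks can be traded for the ordinary ranks
of subsets~\cite[Theorem~2]{LP}.

\begin{theorem}[Lovitz--Petrov uniqueness theorem]\label{unique}
Suppose that $n\geq2$, $m\geq3$, and
\[
2\abs{S}\leq\sum_{j=1}^m(d_j^S-1)+1
\qquad\text{whenever } S\subseteq[n] \text{ and } \abs{S}\geq2.
\]
Then $\sum_{a\in[n]}z_a$ is a unique tensor rank decomposition.
\end{theorem}

Kruskal's theorem has been reproven many times, for instance
in~\cite{Lan,Rho,BSS,BL}. Over the real numbers, Sivan~\cite{Siv} recently gave
an algorithmic proof of Theorem~\ref{unique}, based on alternating contractions
and a theorem of Lov\'asz on generic sections of subspaces.

\subsection{The splitting theorem}

In~\cite{LP}, Theorem~\ref{unique} is one of several consequences of a
statement about linear dependence. To state it, we need one more notion.

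\begin{definition}
A finite non-empty multiset $F$ of non-zero vectors \textit{splits} if it can be
partitioned into two non-empty parts whose spans meet only in $0$. Either part
is then said to \textit{separate} $F$. When no such partition exists, $F$ is
\textit{connected}. In particular, a single non-zero vector is connected.
\end{definition}

Here is the main result of Lovitz and Petrov~\cite[Theorem~4]{LP}, in
contrapositive form. We allow the trivial cases $n=1$ and $m=1$, which will
start our inductions.

\begin{theorem}[Splitting theorem]\label{splitting}
Every connected multiset $E$ of product tensors satisfies
\[
\dim\spn(E)\geq\sum_{j=1}^m(d_j-1)+1.
\]
\end{theorem}

All of the difficulty lies in the case $m=2$, for which we know of two earlier
arguments. Lovitz and Petrov build $E$ from circuits by an ear decomposition,
and bound the growth of $d_1+d_2$ along each ear. Mirandola and
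Z\'emor~\cite{MZ} prove an equivalent statement about linear codes by methods
of additive combinatorics. We discuss both in Section~\ref{compare}.

\subsection{A proof by deleting one tensor}

Our contribution is a simpler proof of Theorem~\ref{splitting}. The idea for
$m=2$ is as follows. Delete $z_n$, and let the remaining tensors fall into $t$
connected pieces. Since $E$ is connected, $z_n$ has a non-zero component in the
span of every piece. This factors the rank-one matrix $z_n$ as $XMY^\tp$, where
$M$ is block diagonal with $t$ non-zero blocks. To bring the rank down from at
least $t$ to $1$, the kernels of $X$ and $Y$ must have total dimension at least
$t-1$. This is exactly what is needed to add the bounds for the pieces into the
bound for $E$.

We give the proof in Section~\ref{proof}, and deduce Theorems~\ref{kruskal}
and~\ref{unique} in Section~\ref{uniqueness}. None of our proofs depends on a
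cited result.

%-----------------------------------------------------------------------------%
\section{Acknowledgments}
%-----------------------------------------------------------------------------%

The theorems in this paper are all known. What we believe to be new is the
proof of Theorem~\ref{bipartite}, the case $m=2$. The reduction to that case,
and the passage from splitting to uniqueness, are those of Lovitz and
Petrov~\cite{LP}. Applying Sylvester's inequality to $XMY^\tp$ with $M$
diagonal is a standard step in proofs of Kruskal's theorem (see
e.g.~\cite{Lan}), and our estimate is a block version of it.

%-----------------------------------------------------------------------------%
\section{Mathematical preliminaries}\label{prelim}
%-----------------------------------------------------------------------------%

We use two textbook facts, and recall their proofs.

\begin{fact}\label{components}
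Every finite non-empty multiset $F$ of non-zero vectors has a partition into
connected parts $F_1,\dots,F_t$ with
$\spn(F)=\spn(F_1)\oplus\dots\oplus\spn(F_t)$.
\end{fact}
\begin{proof}
Start with the single part $F$, and split parts in two for as long as possible.
\end{proof}

We call these parts the \textit{components} of $F$.

\begin{fact}[Sylvester's rank inequality]\label{sylvester}
For matrices $X,M,Y$ of compatible sizes,
\[
\rank(XMY^\tp)\geq\rank(M)-\dim\ker(X)-\dim\ker(Y).
\]
\end{fact}
\begin{proof}
By the rank--nullity theorem, multiplying a matrix on the left by $X$ lowers its
rank by at most $\dim\ker(X)$. Transposing, multiplication on the right by
$Y^\tp$ lowers it by at most $\dim\ker(Y)$.
\end{proof}

%-----------------------------------------------------------------------------%
\section{Proving the splitting theorem by deletion}\label{proof}
%-----------------------------------------------------------------------------%

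We begin with two subsystems, where product tensors are rank-one matrices.

\begin{theorem}[$m=2$ case of Theorem~\ref{splitting}]\label{bipartite}
Let $E=\{x_a\otimes y_a : a\in[n]\}$ be a connected multiset of product tensors,
and let $d_1$ and $d_2$ be the dimensions of the spans of the $x_a$ and of the
$y_a$. Then $\dim\spn(E)\geq d_1+d_2-1$.
\end{theorem}

\begin{proof}
Choose coordinates on the spans of the $x_a$ and of the $y_a$, so that
$z_a=x_ay_a^\tp$. We use induction on $n$. For $n=1$ both sides equal $1$.

Let $n\geq2$, and let $E_1,\dots,E_t$ be the components of
$\{z_1,\dots,z_{n-1}\}$, with index sets $T_1,\dots,T_t$. Since $\{z_n\}$ does
not separate $E$, the tensor $z_n$ lies in the span of the others, so
\begin{equation}\label{direct}
\spn(E)=\spn(E_1)\oplus\dots\oplus\spn(E_t).
\end{equation}
Write $z_n=w_1+\dots+w_t$ with $w_p\in\spn(E_p)$. Every $w_p$ is non-zero, for
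if $w_p=0$ then $E_p$ would separate $E$.

Let $X_p$ and $Y_p$ be matrices whose columns are bases of
$\spn\{x_a : a\in T_p\}$ and $\spn\{y_a : a\in T_p\}$, respectively. Each
element of $E_p$ has the form $(X_pu)(Y_pv)^\tp$, so $w_p=X_pM_pY_p^\tp$ for
some non-zero matrix $M_p$. Thus
\begin{equation}\label{factor}
x_ny_n^\tp=
\underbrace{\begin{pmatrix}X_1&\cdots&X_t\end{pmatrix}}_{X}
\underbrace{\begin{pmatrix}M_1&&\\&\ddots&\\&&M_t\end{pmatrix}}_{M}
\underbrace{\begin{pmatrix}Y_1^\tp\\ \vdots\\ Y_t^\tp\end{pmatrix}}_{Y^\tp},
\qquad \rank(M)\geq t.
\end{equation}
The matrix $X$ has $\sum_p d_1^{T_p}$ columns. Their span contains
$x_1,\dots,x_{n-1}$ by construction, and $x_n$ by~\eqref{factor}, so
$\rank(X)=d_1$. Likewise, $Y$ has $\sum_p d_2^{T_p}$ columns and rank $d_2$.
Hence
\begin{align*}
1=\rank(XMY^\tp)
&\geq t-\Big(\sum_{p=1}^t d_1^{T_p}-d_1\Big)
       -\Big(\sum_{p=1}^t d_2^{T_p}-d_2\Big)\\
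&=d_1+d_2-\sum_{p=1}^t\big(d_1^{T_p}+d_2^{T_p}-1\big)\\
&\geq d_1+d_2-\dim\spn(E).
\end{align*}
Here the first line is Fact~\ref{sylvester}, and the last is the induction
hypothesis for each $E_p$, summed using~\eqref{direct}.
\end{proof}

The general case follows by removing one subsystem at a time.

\begin{proof}[Proof of Theorem~\ref{splitting}]
We use induction on $m$. For $m=1$ both sides equal $d_1$. For $m\geq2$, write
$z_a=u_a\otimes z_{a,m}$ with $u_a=z_{a,1}\otimes\dots\otimes z_{a,m-1}$.
The multiset $\{u_a : a\in[n]\}$ is connected. Indeed, if it split into parts
with spans $\U$ and $\U'$, then the corresponding parts of $E$ would lie in
$\U\otimes\V_m$ and $\U'\otimes\V_m$, which meet only in $0$. Applying
Theorem~\ref{bipartite}, and then the induction hypothesis, gives
\[
\dim\spn(E)\geq\dim\spn\{u_a : a\in[n]\}+d_m-1\geq\sum_{j=1}^m(d_j-1)+1.
\qedhere
\]
\end{proof}

%-----------------------------------------------------------------------------%
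\section{Using the splitting theorem to prove uniqueness}\label{uniqueness}
%-----------------------------------------------------------------------------%

In this section we follow~\cite{LP} from the splitting theorem to the two
uniqueness criteria, so that these too are proven here in full.

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $z_1+\dots+z_n=z'_1+\dots+z'_r$, where the $z'_b$ are product
tensors and $0\leq r\leq n$. The multiset
$\{z_1,\dots,z_n,-z'_1,\dots,-z'_r\}$ sums to zero. The spans of its components
are in direct sum, so each component also sums to zero.

Consider a component $F$, made up of the $z_a$ with $a\in S$ and of $q$ of the
tensors $-z'_b$. We claim that either $q>\abs{S}$ or $q=\abs{S}=1$. If
$\abs{S}\leq1$, this holds because $F$ has at least two elements. If
$\abs{S}\geq2$, then
\[
\abs{S}+q-1\geq\dim\spn(F)\geq\sum_{j=1}^m(d_j^S-1)+1\geq2\abs{S}.
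\]
The first inequality holds because $F$ sums to zero. The second is
Theorem~\ref{splitting} for $F$, whose $j$-th factors span a space of dimension
at least $d_j^S$. The third is our hypothesis. This proves the claim.

Over all components, the numbers $q$ add up to $r$, and the numbers $\abs{S}$
add up to $n\geq r$. So $q=\abs{S}=1$ for every component. The components
therefore pair off the summands of the two decompositions, and paired summands
are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kruskal}]
We have $d_j^S\geq\min\{k_j,\abs{S}\}$, so by Theorem~\ref{unique} it is enough
to show that the concave function
\[
\phi(s)=\sum_{j=1}^m\big(\min\{k_j,s\}-1\big)+1-2s
\]
is non-negative at $s=2$ and at $s=n$. The hypothesis says that
$\phi(n)\geq0$. Since $k_j\leq n$ for all $j$, it also forces $k_j\geq2$ for at
least three indices $j$, which gives $\phi(2)\geq0$.
\end{proof}

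%-----------------------------------------------------------------------------%
\section{Comparing our proof to those of Lovitz--Petrov and
Mirandola--Z\'emor}\label{compare}
%-----------------------------------------------------------------------------%

In this section we review the two earlier routes to Theorem~\ref{bipartite},
and identify the steps that deletion makes unnecessary.

\subsection{Avoiding the ear decomposition}

A \textit{circuit} is a minimal linearly dependent multiset. The proof
in~\cite{LP} first covers $E$ by a sequence of circuits, each of which meets the
union of the earlier ones and adds exactly one to the dimension of the space of
linear relations. It then establishes one estimate for the first circuit and
another for each later circuit. These estimates use adapted bases, dual
functionals, submodularity of rank, and the connectedness of the factors of a
circuit.

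That argument passes only through connected subsets of $E$, so it may have to
add many tensors in one step. We let the smaller multiset be disconnected, and
in exchange we can remove a single, arbitrary tensor. No circuits have to be
found, and one estimate suffices. The point is that the components $w_p$ of the
deleted tensor need not be product tensors: the factorization~\eqref{factor}
only asks that they be non-zero.

\subsection{Proving Kneser's theorem for codes without the
\texorpdfstring{$e$}{e}-transform}

For subspaces $A,B\subseteq\field^n$, let $AB$ be the span of the coordinatewise
products of their elements, and let
$\St(AB)=\{c\in\field^n : cAB\subseteq AB\}$. The following is Theorem~3.3
of~\cite{MZ}.

\begin{cor}[Kneser's theorem for codes]\label{kneser}
For non-zero subspaces $A,B\subseteq\field^n$,
\[
\dim AB\geq\dim A+\dim B-\dim\St(AB).
\]
\end{cor}

The proof in~\cite{MZ} adapts an argument of Hou, Leung, and Xiang~\cite{HLX}.
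It combines an induction by the $e$-transform, a classification of the
subalgebras of $\field^n$, a pigeonhole argument with Vandermonde bases, and an
extension of scalars when $\field$ is finite. The recent account of Li and
Liu~\cite[Section~4]{LL}, for infinite fields and trivial stabilizer, takes the
same route. Theorem~\ref{bipartite} replaces all of these steps.

\begin{proof}[Proof of Corollary~\ref{kneser}]
Write $A$ and $B$ as the row spaces of matrices with columns $x_1,\dots,x_n$ and
$y_1,\dots,y_n$. Then $AB$ is the row space of the matrix with columns
$z_a=x_a\otimes y_a$. In other words, it consists of the vectors
$(f(z_1),\dots,f(z_n))$ with $f$ a linear functional.

Partition $[n]$ into sets $T_1,\dots,T_t$ by taking the components of the
non-zero $z_a$, together with a singleton for each $a$ with $z_a=0$. Then
\[
\dim\spn\{z_a : a\in T_p\}\geq d_1^{T_p}+d_2^{T_p}-1
\]
for every $p$. For a component this is Theorem~\ref{bipartite}, and for one of
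the added singletons it holds because $x_a=0$ or $y_a=0$. These $t$ spans are in
direct sum, so adding gives $\dim AB\geq\dim A+\dim B-t$. For the same reason,
given $f$ and $p$, some functional agrees with $f$ on the $p$-th span and
vanishes on the others. So $\St(AB)$ contains the indicator vector of every
$T_p$, and $t\leq\dim\St(AB)$.
\end{proof}

Conversely, Corollary~\ref{kneser} implies Theorem~\ref{bipartite}, which is why
we count~\cite{MZ} as an earlier proof. Keep the notation above, with all $z_a$
non-zero. If $\dim\spn(E)\leq d_1+d_2-2$, then the algebra $\St(AB)$ contains a
non-constant vector $c$. It therefore contains the indicator vector of each
level set $S$ of $c$, since this vector is a polynomial in $c$. So every
functional agrees on $\{z_a : a\in S\}$ with one that vanishes on
$\{z_a : a\notin S\}$. The spans of these two parts thus meet only in $0$, and
$E$ splits.

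%-----------------------------------------------------------------------------%
\end{document}
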